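# Eigenvalue repulsion and exact crossings in the quasinormal spectrum of rotating accelerating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the purely imaginary axisymmetric scalar quasinormal modes $\omega=-i\gamma$ of the spinning C-metric. Xiong and Li observed numerically that two families of such modes, the acceleration and near extreme modes, repel each other. We show that the radial problem is equivalent to a self-adjoint Jacobi operator for $\gamma<\gamma_c=(\kappa_+^{-1}-\kappa_-^{-1})^{-1}$. For every spin, acceleration and multipole, no frequency in this range has two independent mode functions. For $\gamma\le\gamma_c/4$ the modes are simple, never cross and cannot leave the imaginary axis. We derive the empirical formulas for both families with a second order correction, and we obtain the leading gap at their avoided crossings in closed form. Repulsion is not universal: infinitely many black holes have an exact crossing, and one such crossing lies below $4\gamma_c/3$.

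## I. Introduction

The relaxation of a perturbed black hole (BH) is governed by its quasinormal modes (QNMs). For an accelerating BH, described by the C-metric, the acceleration horizon adds a family of modes to the spectrum [1]. Xiong and Li [2] computed the scalar spectrum of the spinning C-metric and found photon sphere, acceleration (A) and near extreme (NE) modes. In the lowest axisymmetric multipole they fitted the last two families by $\omega\simeq-i\alpha(n+1)$ and $\omega\simeq-i\kappa_-(n+1)$. Where the two families should cross, they saw the curves reconnect and leave a gap. Similar eigenvalue repulsions occur for other BHs [3,4].

Later work treated gravitational perturbations numerically [5] and solved the limit of zero BH mass exactly [6]. Connection formulas and limiting spectra are known for the nonrotating C-metric [7,8]. For de Sitter BHs, the analogous families have been constructed rigorously [9–11] and expanded by Heun connection formulas [12], each in its own limit. To our knowledge, it has not been proved that the A and NE modes repel, and their gap has not been derived. The QNM problem is not self-adjoint, so two imaginary modes could also cross, or collide and leave the axis.

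In this paper we prove three results for axisymmetric scalar modes.

- Theorem 1 is a non-crossing theorem. It holds in an explicit frequency range for all BH parameters, multipoles and overtones.
- Theorem 2 determines the low frequency spectrum and the gaps when the BH is small or nearly extreme.
- Theorem 3 shows that exact crossings exist at higher frequency.

Section II sets up the equations and section III develops the two methods. Section IV contains the theorems, and section V discusses what remains open. We set $G=c=1$.

## II. Accelerating black hole

### A. Spinning C-metric

The line element is
$$ds^2=\frac1{\Omega^2}\Big[-\frac Q\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac\Sigma Qdr^2+\frac\Sigma Pd\theta^2+\frac{P\sin^2\theta}\Sigma\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big],$$
with $\Omega=1-\alpha r\cos\theta$, $\Sigma=r^2+a^2\cos^2\theta$ and
$$Q=(r-r_+)(r-r_-)(1-\alpha^2r^2),\qquad P=(1-\alpha r_+\cos\theta)(1-\alpha r_-\cos\theta).$$
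Here $r_\pm=M\pm\sqrt{M^2-a^2}$. We assume $0<a<M$ and $r_+<r_\alpha=1/\alpha$. Define
$$v=\frac{2\alpha M}{1+\alpha^2a^2},\quad w=\frac{2\alpha\sqrt{M^2-a^2}}{1-\alpha^2a^2},\quad \tau=\sqrt{1-w^2},\quad\rho=\frac w{1+\tau},\quad\xi=\frac{1-w}{1+w}.$$
The numbers $\operatorname{artanh}v$ and $\operatorname{artanh}w$ are the sum and difference of $\operatorname{artanh}\alpha r_\pm$. At fixed $M$, the BHs therefore correspond one to one to the pairs $0<w<v<1$.

The surface gravities $|Q'|/[2(r^2+a^2)]$ are
$$\kappa_\pm=\frac{(r_+-r_-)(1-\alpha^2r_\pm^2)}{4Mr_\pm},\qquad\kappa_\alpha=\alpha(1-v),$$
and the same expression at $r=-1/\alpha$ equals $\alpha(1+v)$. We put
$$\gamma_c=\frac1{\kappa_+^{-1}-\kappa_-^{-1}}=\frac{\alpha(1-v^2)}{2v},\qquad \bar\kappa=\frac2{\kappa_+^{-1}+\kappa_-^{-1}},\qquad\bar\alpha=\alpha(1-v^2).$$
For small acceleration, $\gamma_c\simeq1/(4M)$.

### B. Perturbation equation

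For $\varphi=\Omega e^{-\gamma t}R(r)Y(\theta)/\sqrt P$, the massless wave equation separates [2,13] into
$$(QR')'+\tfrac16Q''R=\Big[\frac{\gamma^2(r^2+a^2)^2}Q+(1-\alpha^2a^2)\big(A+\tfrac13\big)\Big]R,\tag1$$
$$\frac{(\sin\theta\,Y')'}{\sin\theta}+\Big[\frac{(1-\alpha^2a^2)A}P+\frac{\big(\alpha^2(M^2-a^2)+a^2\gamma^2\big)\sin^2\theta}{P^2}\Big]Y=0.\tag2$$
The separation constant of [2] is $\lambda=-(1-\alpha^2a^2)A/2$. We measure the frequency by
$$\mu=\frac\gamma{\bar\kappa},\quad\tilde\mu=\frac\gamma{\bar\alpha},\quad\epsilon=\frac\gamma{2\gamma_c},\qquad \nu=\frac\gamma{\kappa_+}=\mu+\epsilon,\quad\tilde\nu=\frac\gamma{\kappa_\alpha}=\tilde\mu+\epsilon .$$
Direct substitution gives
$$\epsilon=v\tilde\mu,\qquad\epsilon^2=w\mu\tilde\mu .\tag3$$
In particular $\epsilon<\mu,\tilde\mu$ for $\gamma>0$.

A *mode function* is a nonzero solution of (1) such that $(r-r_+)^{\nu/2}(r_\alpha-r)^{\tilde\nu/2}R$ is analytic at both horizons. This is the usual ingoing and outgoing condition, in a form that also covers integer $\nu$ and $\tilde\nu$.

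**Angular part.** Let $\chi_0=\frac12\operatorname{artanh}v$ and $\cos\theta=\tanh(\chi_0+\operatorname{artanh}x)$. Then
$$\frac{\sin^2\theta}P=\frac{(1+\rho^2)(1-x^2)}{(1-\alpha^2a^2)(1-\rho^2x^2)},$$
and (2) becomes
$$-\big((1-x^2)Y'\big)'-\big[\rho^2+(1+\rho^2)^2b^2\big]\frac{(1-x^2)Y}{(1-\rho^2x^2)^2}=\frac{(1+\rho^2)AY}{1-\rho^2x^2},$$
$$b^2=\frac{a^2\gamma^2}{(1-\alpha^2a^2)^2}=\frac{\epsilon^2}4\Big(1-\frac{\epsilon^2}{\mu^2}\Big)\Big(1-\frac{\epsilon^2}{\tilde\mu^2}\Big).$$

For $\gamma\ge0$, regularity at $x=\pm1$ gives simple eigenvalues $A_0<A_1<\cdots$. They are analytic in the parameters and nonincreasing in $\gamma$. The min-max principle, and the trial function $Y=1$ for $l=0$, give
$$\tau l(l+1)-\frac{1-\tau}2-(1+\rho^2)b^2\le A_l\le l(l+1),\qquad A_0\le-\tfrac23(1-\rho^4)b^2.\tag4$$
Since $b^2\le\epsilon^2(1-w)^2/4$, $(1+\rho^2)(1-w)\le1$ and $1-w\le\tau$, we also have
$$(1+\rho^2)b^2\le\tau\epsilon^2/4 .\tag5$$
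For complex $\gamma$ with $\mu,\tilde\mu$ bounded and $w\to0$, perturbation theory about the Legendre equation gives
$$A_l=l(l+1)-\frac{l^2+l-1}{2(2l-1)(2l+3)}\epsilon^2+O(w^2).\tag6$$
We fix $l$ and take $A=A_l(\gamma)$ unless stated otherwise.

**Radial part.** For quartic $Q$, the left side of (1) is covariant under Möbius maps $r(s)$, with $R\to|dr/ds|^{1/2}R$ and $Q\to Q(dr/ds)^{-2}$. This is clear for affine maps and is checked on monomials for $r=1/s$. Taking $\alpha r=\tanh(\chi_0+\operatorname{artanh}\rho s)$, we obtain
$$(Du')'=\Big[\frac{K^2}D+2\rho^2s^2+(1+\rho^2)A\Big]u,\qquad1<s<1/\rho,\tag7$$
$$D=(s^2-1)(1-\rho^2s^2),\qquad K=\mu(1-\rho^2s^2)+\rho\tilde\mu(s^2-1)+(1-\rho^2)\epsilon s .$$
The polynomial $K$ is fixed by the residues of $K\,ds/D=\gamma(r^2+a^2)\,dr/Q$.

The inversion $s\to1/(\rho s)$ exchanges the two horizons and maps (7) to itself with $\mu\leftrightarrow\tilde\mu$. We call this *duality*. It also leaves $A_l$ unchanged. Reductions to a Heun equation, with parameters like $\mu,\tilde\mu,\epsilon$, are familiar from Kerr–de Sitter [14,15].

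## III. Method

### A. Continued fractions as a self-adjoint problem

Following Leaver [16], we use the variable $z=\frac{(1+\rho)(s-1)}{(1-\rho)(s+1)}$. With $D_z=z(1-z)(1-\xi z)$, the transformed equation (7) is
$$(D_zu')'+\Big[\xi z-\frac{(1+\xi)(1+A)}2-\frac{D_z}4\Big(\frac\nu z+\frac{\tilde\nu}{1-z}-\frac{\xi(\tilde\nu-2\epsilon)}{1-\xi z}\Big)^2\Big]u=0 .$$
Substituting
$$u=z^{-\nu/2}(1-z)^{-\tilde\nu/2}(1-\xi z)^{\tilde\nu/2-\epsilon}F(z),\qquad F=\sum_{n\ge0}c_nz^n,$$
gives
$$(n+1)(n+1-\nu)c_{n+1}-(1+\xi)t_nc_n+\xi(n-\nu)(n-2\epsilon)c_{n-1}=0,\tag8$$
$$t_n=\big(n+\tfrac12-\nu\big)\big(n+\tfrac12-\epsilon-w\tilde\mu\big)+\tfrac14+\tfrac12A .$$
This step does not use (3).

The factor $n-\nu$ occurs in both couplings between $c_{n-1}$ and $c_n$. Their product is therefore nonnegative for $2\epsilon<1$, however large $\nu$ is. We define the symmetric tridiagonal matrix $T$ by
$$T_{nn}=t_n,\qquad T_{n-1,n}=-\tfrac\tau2(n-\nu)\sqrt{n(n-2\epsilon)},$$
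and write $T_N$ for its first $N\times N$ block.

**Lemma 1.** *For $\operatorname{Re}\epsilon<1/2$ and any $A$, the space of mode functions is isomorphic to the kernel of $T$ in $\ell^2$. For $0\le\gamma<\gamma_c$ and real $A$, the operator $T$ is self-adjoint with discrete spectrum $h_0\le h_1\le\cdots$. This spectrum is invariant under duality.*

*Proof.* Put $c_n=[\xi^n(1-2\epsilon)_n/n!]^{1/2}\psi_n$. Then (8) becomes $T\psi=0$. If $F$ is analytic at $z=1$, its radius of convergence is at least $1/\xi$, so $\psi_n$ decays exponentially. Otherwise the radius is 1 and $\psi_n$ is unbounded.

The off-diagonal part of $T$ has relative bound $\tau<1$ with respect to the diagonal $t_n\sim n^2$. Thus $T$ is an analytic family with compact resolvent, self-adjoint and bounded below for real parameters [17]. Finally, $\ker(T-h)$ is the space of mode functions with separation constant $A-2h$, and duality preserves that space. ∎

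The solutions of (8) form a two dimensional space exactly when $\nu$ is a positive integer $N$ and $\det T_N=0$. Otherwise they form a one dimensional space. The next lemma controls this determinant.

**Lemma 2.** *Let $0<\epsilon<1/2$, and let $\nu=N\le\tilde\nu$ with $N$ an integer. Then $T_N$ is invertible and has exactly $\max(N-1-l,0)$ negative eigenvalues.*

*Proof.* Write $T_N=\tau H+\operatorname{diag}(\delta_n)+\frac14+\frac12A$, where
$$\delta_n=\big(N-n-\tfrac12\big)\big[w\tilde\mu-(1-\tau)\big(n+\tfrac12-\epsilon\big)\big].$$
Since $1-\tau\le w^2$ and $\mu\le\tilde\mu$, (3) gives $0\le\delta_n\le\epsilon^2$.

In the variables $x_n=[n!/(1-2\epsilon)_n]^{1/2}\psi_n$, the matrix $H$ is a Hahn difference operator:
$$-2(Hx)_n=(n+1-N)(n+1-2\epsilon)(x_{n+1}-x_n)-n(n-N)(x_n-x_{n-1})+\big(\tfrac12-\epsilon\big)x_n .$$
It is triangular on polynomials in $n$. Reading off leading coefficients, $-2H$ has the eigenvalues $j(j+1)-(2j+1)\epsilon+\frac12$ for $0\le j<N$. By min-max, the eigenvalues $e_0\ge e_1\ge\cdots$ of $T_N$ obey
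$$0\le 2e_j-A_l-\tfrac12(1-\tau)+\tau\big[j(j+1)-(2j+1)\epsilon\big]\le2\epsilon^2 .$$

For $j\le l$, (4) and (5) give $2e_j\ge\tau[(2l+1)\epsilon-\epsilon^2/4]>0$.

For $j\ge l+1$ we have $\mu>l+\frac32$, and $\epsilon<\frac12$ gives
$$2e_j<A_l+1-\tau-\tau l(l+2).$$
If $l\ge1$, the right side is at most $-l+w^2(l+1)^2\le-l+\epsilon^2<0$. If $l=0$, then $b^2\ge16\epsilon^2/81$ and $1-\tau\le w^2\le4\epsilon^2/81$. By (4), $A_0\le-8\epsilon^2/81$, so the right side is again negative. ∎

### B. Matching method

Let $u_\pm=(\frac{s-1}2)^{\pm\nu/2}[1/\Gamma(1\pm\nu)+\cdots]$ be the Frobenius solutions of (7) at the event horizon. The coefficients $c_n$ of $u_-$ are proportional to $(1+\xi)^n\det T_n/[n!\,\Gamma(n+1-\nu)]$. Thus $u_-$ is analytic in the parameters. It vanishes identically exactly when $\nu=N$ and $\det T_N=0$.

The dual solutions are
$$\tilde u_\pm(s)=\rho^{-1/2}s^{-1}u_\pm\big(1/(\rho s)\big)\Big|_{\mu\leftrightarrow\tilde\mu}.$$
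With $W[f,g]=D(fg'-f'g)$, the QNMs are the zeros of $W[u_-,\tilde u_-]$. Define
$$\sigma=\sqrt{A+\epsilon^2+\tfrac14},\qquad C_\pm(\mu)=\frac{\Gamma(2\sigma)}{\Gamma(\frac12+\sigma\pm\mu)\,\Gamma(\frac12+\sigma\pm\epsilon)} .$$
Let $u_0\sim s^{-\sigma-1/2}$ be the decaying solution of (7) with $\rho$ set to zero and $\mu,\epsilon,A$ kept fixed.

**Lemma 3.** *Let $w\to0$ with complex $\mu,\tilde\mu$ bounded. For any signs $i,j$,*
$$W[u_i,\tilde u_j]=-4\sigma(4\rho)^{-\sigma}\big[C_i(\mu)C_j(\tilde\mu)+O(\sqrt w\ln w)\big].\tag9$$
*At $s=2$, the value and derivative of $\rho^\sigma\tilde u_+$ agree with those of a bounded multiple of $u_0$, up to $O(w\ln w)$.*

*Proof.* By (3) and (6), $\sigma=l+\frac12+O(w)$. Put $u=(s/D)^{1/2}\Phi$ and $y=\ln s$. Then $\Phi_{yy}=(\sigma^2+U)\Phi$, and $W$ is the ordinary Wronskian in $y$.

On $2\le s\le1/(2\rho)$, the potential $U$ is analytic in the two variables $1/s$ and $\rho s$, and vanishes when both do. Hence $U=O(1/s+\rho s)$, and $U$ differs from its $\rho=0$ version by $O(\rho s)$. Since $\int|U|\,dy$ is bounded, Gronwall's inequality bounds the transfer matrix between $s_1<s_2$, in either direction, by $C(s_2/s_1)^{l+1/2}$.

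The data of $u_\pm$ at $s=2$ are analytic in $\rho$. By variation of constants, setting $\rho=0$ changes $\Phi$ and $\Phi_y$ by $O(\rho s^{l+3/2})$. At $\rho=0$,
$$u_\pm=\Big(\frac{s-1}2\Big)^{\pm\nu/2}\Big(\frac{s+1}2\Big)^{\pm(\mu-\epsilon)/2}\frac{{}_2F_1\big(\frac12+\sigma\pm\mu,\frac12-\sigma\pm\mu;1\pm\nu;\frac{1-s}2\big)}{\Gamma(1\pm\nu)} .$$
This behaves as $C_\pm(\mu)(s/2)^{\sigma-1/2}$ at large $s$. Because the potential is now $O(1/s)$, the error in $\Phi$ and $\Phi_y$ is $O(s^{l-1/2}\ln s)$. Duality gives the same estimates for $\tilde u_\pm$. Evaluating $W$ at $s=\rho^{-1/2}$ proves (9).

The functions $\Phi$ belonging to $\rho^\sigma\tilde u_+$ and to $u_0$ are both $O(s^{-l-1/2})$, as are their $y$ derivatives. Their Wronskian is $O(\rho^{2l+1})$ at $s=1/(2\rho)$, and its $y$ derivative is $O(\rho s^{-2l})$. It is therefore $O(w\ln w)$ at $s=2$, which is the second claim. ∎

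The local expansions give
$$W[u_-,u_+]=\tfrac2\pi(1-\rho^2)\sin\pi\nu,\qquad W[\tilde u_-,\tilde u_+]=-\tfrac2\pi(1-\rho^2)\sin\pi\tilde\nu .$$
Wherever $W_+=W[u_+,\tilde u_+]$ is nonzero, the Plücker identity turns the QNM condition into the exact equation
$$f\tilde f=\frac{4(1-\rho^2)^2\sin\pi\nu\,\sin\pi\tilde\nu}{\pi^2W_+^2},\qquad f=\frac{W[u_-,\tilde u_+]}{W_+},\quad\tilde f=\frac{W[u_+,\tilde u_-]}{W_+}.\tag{10}$$

## IV. Results

### A. Eigenvalue repulsion

**Theorem 1.** *Let $0<a<M$, $0<\alpha<1/r_+$ and $l\ge0$.*

*(i) For $0<\gamma<\gamma_c$, the frequency $-i\gamma$ is a QNM exactly when $h_j(\gamma)=0$ for some $j$. This $j$ is unique, and the mode function is unique up to a factor.*

*(ii) If also $\gamma\le\gamma_c/4$, then $\partial_\gamma h_j<0$. The modes in this range form a strictly increasing list $\gamma_0<\gamma_1<\cdots$ of real analytic functions of $(a,\alpha)$. None of them meets another QNM with the same $l$, whether on or off the imaginary axis.*

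*Proof of (i).* Suppose $\ker T$ is two dimensional. Then every solution of (7) satisfies both boundary conditions. By duality we may assume $\nu\le\tilde\nu$. The condition at the event horizon forces $\nu=N$ and $\det T_N=0$, which contradicts Lemma 2.

*Proof of (ii).* By duality we assume $\nu\le\tilde\nu$. We have $\epsilon\le\frac18$, and we put $\eta=\frac12-\epsilon$. Let $\psi$ be a real unit vector in $\ker T$, and write $\langle n\rangle=\sum n\psi_n^2$.

*Step 1: the derivative.* For $n\ge1$ define
$$d_n=\sqrt{\tfrac{(1+w)n}2}\,\psi_n-\sqrt{\tfrac{(1-w)(n-2\epsilon)}2}\,\psi_{n-1},\qquad g_{n-1}=(n-\nu)\sqrt{\tfrac{1-w}{2(n-2\epsilon)}}\;d_n .$$
The quadratic form of $T$ is $\sum(n-\nu)d_n^2+\sum V_n\psi_n^2$, where
$$V_n=\tfrac12(A+\epsilon)+w\big[(\tilde\nu-\tfrac12)(\nu-n-\tfrac12)+\tfrac12(n+\eta)\big].$$
Let a dot denote $\gamma\partial_\gamma$. The Hellmann–Feynman formula and $T\psi=0$ give
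$$-\dot h_j=\langle\psi,(T-\dot T)\psi\rangle=\sum nd_n^2+w\langle n\rangle+\frac w2+\frac{A-\dot A}2-w\nu\tilde\nu-2\epsilon\sum g_n\psi_n .\tag{11}$$

*Step 2: a Hardy inequality.* We estimate the cross terms of $\sum nd_n^2$ by
$$2n\sqrt{n(n-2\epsilon)}\,\psi_n\psi_{n-1}\le n(n+\eta)\psi_n^2+\frac{n^2(n-2\epsilon)}{n+\eta}\psi_{n-1}^2 .$$
Since $(n+\eta)(n+1+\eta)\le(n+1)(n+2\eta)$, the total coefficient of $\psi_n^2$ on the right is at most $n^2+(n+1)(n+2\eta)-\eta^2$. It follows that
$$\sum nd_n^2+w\langle n\rangle+\frac w2\ge\frac{\tau\eta^2}2+(1-\tau)\eta+w\epsilon\big(\langle n\rangle+1\big).\tag{12}$$

*Step 3: the terms with $n>\nu$.* For these,
$$4g_{n-1}\psi_{n-1}\le(n-\nu)\Big[\frac{(1+w)n}{n-2\epsilon}\psi_n^2-(1-w)\psi_{n-1}^2\Big].$$
Because $\nu>2\epsilon$, we have $n(n-\nu)/(n-2\epsilon)\le n-\nu+2\epsilon\le\min(n,n+1-\nu)$. Summation gives $\sum_{n>\nu}g_{n-1}\psi_{n-1}\le w\langle n\rangle/2$. Together with $\dot A\le0$, (11) and (12), this yields
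$$-\dot h_j\ge\frac{\tau\eta^2}2+(1-\tau)\eta+\frac A2+w\epsilon-w\nu\tilde\nu-B,\qquad B=2\epsilon\sum_{n\le\nu-1}g_n\psi_n .\tag{13}$$
By (4), (5) and $\eta-\eta^2/2>1/4$, every $c\in[0,1]$ satisfies
$$\frac{\tau\eta^2}2+(1-\tau)\eta+(1-c)\frac A2\ge\frac{\eta^2}2-(1-c)\frac{\epsilon^2}8 .\tag{14}$$
If $\nu<1$, then $B=0$. Also $w\nu\tilde\nu\le4w\mu\tilde\mu=4\epsilon^2$, so $-\dot h_j\ge\eta^2/2-33\epsilon^2/8>0$.

*Step 4: the case $\nu\ge1$.* The equation $T\psi=0$ reads
$$(n+1-2\epsilon)g_n-\sqrt{n(n-2\epsilon)/\xi}\;g_{n-1}=V_n\psi_n .$$
Multiply by $g_n$, bound the cross term by $\frac12[ng_n^2/\xi+(n-2\epsilon)g_{n-1}^2]$, and sum over $n\le\nu-1$. This gives
$$\sum_{n\le\nu-1}\Big(\eta-\frac{nw}{1-w}\Big)g_n^2\le\sum_{n\le\nu-1}V_n\psi_ng_n .$$
Here $w\le\epsilon^2/\mu^2\le\frac1{49}$ and $nw\le\epsilon^2/[4(1-\epsilon)]\le\frac1{224}$. The bracket therefore exceeds $\frac{10}{27}$. Moreover $0<V_n\le V_0$ for these $n$, since $A+\epsilon>0$ and $\tilde\nu\ge1$. The Cauchy–Schwarz inequality now gives $B\le cV_0$ with $c=\frac{27}{40}$.

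Put $S=\mu+\tilde\mu+\epsilon-1>0$. By (3),
$$V_0=\tfrac12(A+\epsilon)+\epsilon^2-w\eta S,\qquad w\nu\tilde\nu-w\epsilon=\epsilon^2+w\epsilon S .$$
Since $c\eta>\epsilon$, (13) and (14) give
$$-\dot h_j\ge\frac{\eta^2}2-\frac{(1-c)\epsilon^2}8-(1+c)\epsilon^2-\frac{c\epsilon}2\ge\frac{27}{20480}>0 .$$

*Step 5: conclusion.* At $\gamma=0$, (12) holds for every unit vector in the domain, and with (4) it shows $T>0$. Each $h_j$ thus starts positive and has at most one zero in $(0,\gamma_c/4]$. The zeros are strictly ordered by (i). For nearby complex $\gamma$, the analytic function $h_j$ is the only eigenvalue of $T$ near zero. The implicit function theorem proves the remaining claims. ∎

### B. Spectrum and gap

The limit $w\to0$ contains the small BH limit, the extreme BH limit at fixed $\alpha M<1$, and their combination. For integers $k,n\ge0$, put $N=l+1+k$, $\tilde N=l+1+n$ and
$$q_l=\frac{15l^2+15l-11}{2(2l-1)(2l+1)(2l+3)} .$$

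**Theorem 2.** *Fix $l$, and let $w\to0$ with complex $\mu,\tilde\mu$ bounded. In this region the QNMs approach the points $\mu=N$ and $\tilde\mu=\tilde N$, with one mode for each point. For small $w$ they are all simple and purely imaginary.*

*(i) Near these points, $f$ and $\tilde f$ have real zeros*
$$\gamma_{\rm NE}=\bar\kappa\big[l+1+k+q_l\epsilon^2+O(\epsilon w\ln w)\big],\qquad\gamma_{\rm A}=\bar\alpha\big[l+1+n+q_l\epsilon^2+O(\epsilon w\ln w)\big].\tag{15}$$
*A mode that stays at a fixed relative distance from the other family obeys the same formula.*

*(ii) If $\gamma_{\rm A}/\gamma_{\rm NE}\to1$, the two nearby modes are separated by*
$$\sqrt{(\gamma_{\rm A}-\gamma_{\rm NE})^2+\Delta^2}\;\big[1+O(w^{1/4})\big],$$
*where the gap is*
$$\boxed{\;\Delta=\sqrt2\,\gamma_{\rm A}\,(2w)^{l+1}\binom{2l}l^{-1}\binom{2l+1+n}n^{1/2}\binom{2l+1+k}k^{1/2}\;}\tag{16}$$
*and $2w\simeq4\alpha\sqrt{M^2-a^2}$.*

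The term $q_l\epsilon^2$ exceeds the error in (15) whenever $w|\ln w|\ll\epsilon$. This includes the crossing regime, where $w$ is of order $\epsilon^2$.

*Proof.* It suffices to consider sequences along which $\mu/\tilde\mu$ converges in $[0,\infty]$. By (9), a normalization of $W[u_-,\tilde u_-]$ tends to $1/[\Gamma(l+1-\mu)\Gamma(l+1-\tilde\mu)]$. Hurwitz's theorem locates and counts the modes. Near them $W_+\neq0$ and
$$f=\frac{\Gamma(l+1+\mu)}{\Gamma(l+1-\mu)}+O(\sqrt w\ln w).\tag{17}$$
So $f$ has one simple zero near $\mu=N$, which is real by conjugation symmetry.

(i) Regard $A,\mu,\tilde\mu,\epsilon,\rho$ as independent for the moment. The Wronskian of $u_-$ and $u_0$ at $s=2$ is analytic in them. At $\rho=0$ it is a nonzero multiple of $C_-(\mu)$. It therefore has a simple zero at
$$A_*=(\mu-k)(\mu-k-1)-\epsilon^2+\rho E(\mu,\tilde\mu,\epsilon,\rho),$$
with $E$ analytic.

At $\mu=N$ and $\epsilon=0$, this zero is the root of $\det T_N$ near $l(l+1)$, because $u_-$ vanishes identically there. The matrix $H$ of Lemma 2 is then symmetric under reversal of its indices. Thus $\operatorname{diag}(\delta_n)$ has expectation $w\tilde\mu N/2+O(w^2)$ in each eigenvector of $H$. This gives $A_*=l(l+1)-w\tilde\mu N+O(w^2)$ and fixes $E(N,\tilde\mu,0,0)$.

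Now restore (3), put $X=\mu-N$, and note that $w=O(\epsilon)$. We find
$$A_*=l(l+1)+(2l+1)X+X^2-2\epsilon^2+O\big(w(|X|+\epsilon)\big).$$
The data of $u_-$ at $s=2$ are $O(|X|+\epsilon)$, since they vanish at $X=\epsilon=\rho=0$, $A=l(l+1)$. By the second part of Lemma 3, in which the multiple is bounded away from zero by (9), the zero of $f$ satisfies
$$A_l-A_*=O\big((|X|+\epsilon)\,w\ln w\big).$$
Inserting (6) gives $X=q_l\epsilon^2+O(\epsilon w\ln w)$. Duality gives $\gamma_{\rm A}$.

Away from the other family, $\tilde f$ is bounded away from zero and the right side of (10) is $O(w(|X|+\epsilon))$. The mode is then shifted from the zero of $f$ by $O(w\epsilon)$ in $\mu$. It is the only mode there, so it is real.

(ii) On a disc of small fixed relative radius, (10) has the form
$$(\gamma-\gamma_{\rm NE})(\gamma-\gamma_{\rm A})=G(\gamma)\,(\gamma-N\kappa_+)(\gamma-\tilde N\kappa_\alpha),\tag{18}$$
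with $G$ analytic, real on the real axis, and $O(w^{2l+1})$. From (17) and (9), to leading order,
$$\partial_\mu f=(-1)^{k+1}k!\,(2l+1+k)!,\qquad W_+^2=\frac{4(2l+1)^2\,(2l)!^4\,(2w)^{-2l-1}}{l!^4\,(2l+1+k)!^2\,(2l+1+n)!^2}.$$
The sign $(-1)^{k+n}$ from $f\tilde f$ cancels the sign from the two sines. The leading value of $G$ is therefore positive:
$$G_0=(2w)^{2l+1}\binom{2l}l^{-2}\binom{2l+1+n}n\binom{2l+1+k}k .$$
Its relative error is $O(|\mu-N|+|\tilde\mu-\tilde N|+\sqrt w|\ln w|)$.

By (15), $\gamma_{\rm NE}-N\kappa_+=\gamma_{\rm NE}\epsilon/N$ and $\gamma_{\rm A}-\tilde N\kappa_\alpha=\gamma_{\rm A}\epsilon/\tilde N$, up to factors $1+O(\epsilon)$. Also $\epsilon^2\simeq wN\tilde N$, and (16) says $\Delta^2=4\gamma_{\rm A}^2wG_0$. Every root of (18) thus lies within $O(\Delta)$ of $\gamma_{\rm NE}$ or $\gamma_{\rm A}$. This remains true when $G$ is scaled continuously to zero.

If $|\gamma_{\rm A}-\gamma_{\rm NE}|>w^{-1/4}\Delta$, there is consequently one real root near each, and the claim follows. Otherwise the right side of (18) equals $\frac14\Delta^2[1+O(w^{1/4})]$ within a distance $2w^{-1/4}\Delta$ of $\gamma_{\rm A}$. The intermediate value theorem gives one real root above both frequencies and one below both. Solving the quadratic gives their separation. ∎

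For $l\ge1$, the coefficient $q_l$ is the one known from the renormalized angular momentum of Mano, Suzuki and Takasugi [18].

### C. Exact crossings

**Theorem 3.** *Let $N,\tilde N$ be any integers such that $\min(N,\tilde N)-l$ is positive and even. There is a spinning C-metric for which $\omega=-iN\kappa_+=-i\tilde N\kappa_\alpha$ is a QNM of multipole $l$ with two independent mode functions. It is a zero of $W[u_-,\tilde u_-]$ of order at least two.*

*For $l=0$ and $N=\tilde N=2$, such a point exists with $\gamma_c\le\gamma<4\gamma_c/3$.*

*Proof.* By duality let $N\le\tilde N$. For $0<\epsilon<N/2$, put $\mu=N-\epsilon$ and $\tilde\mu=\tilde N-\epsilon$. Then (3) defines a curve of admissible pairs $(v,w)$, along which $\det T_N$ is real and continuous. For $\epsilon<1/2$ it is negative by Lemma 2.

As $\epsilon\to N/2$, we have $b\to0$ and $w\tilde\mu\to N/2$. By (4), $A\ge-\frac12+o(1)$, so $t_n\ge(n+\frac12-N)^2+o(1)>0$. Also $T_{n-1,n}^2<0$ for $1\le n<N$. The three-term recursion for the determinant then gives $\det T_N>0$. Hence $\det T_N=0$ at some $\epsilon\ge1/2$.

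At that point every solution satisfies the condition at the event horizon. Moreover, (8) has a nonzero polynomial solution $F$ of degree less than $N$. The exponents of $F$ at $z=1$ are $0$ and $\tilde N\ge N$, so $F(1)\ne0$. Together with the Frobenius solution of exponent $\tilde N$, it forms a basis of solutions analytic at $z=1$. Every solution therefore satisfies both boundary conditions. Both $u_-$ and $\tilde u_-$ vanish identically, so their Wronskian has a multiple zero.

For $l=0$ and $N=\tilde N=2$, take $\epsilon=2/3$. Then $w=1/4$ and
$$\det T_2=\tfrac12A\big(1+\tfrac12A\big)+\tfrac5{64}.$$
This is positive, because (4) and (5) give $A\ge-\frac1{32}-\frac19>-\frac5{32}$. So there is a zero with $\frac12\le\epsilon<\frac23$. ∎

Different ratios $N/\tilde N$ give different BHs, so there are infinitely many for each $l$. On the curve $N=\tilde N$ we have $w=v^2$, $a/M=(1+v^2)^{-1/2}$ and $\alpha M=v/(1+a/M)$. The last crossing in the theorem has $\frac13\le v<\frac12$, and hence
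$$0.89<a/M<0.95,\qquad0.17<\alpha M<0.27 .$$
It shows that the threshold in Theorem 1(i) cannot be raised to $4\gamma_c/3$.

### D. Comparison with earlier results

For $l=0$, the leading terms of (15) reduce to the axisymmetric empirical formulas of [2] in the respective limits. Set $M=1$. At $a=0.995$ and $\alpha=0.1$, Table I of [2] lists $\gamma=0.05044$ for the lowest NE mode. The empirical formula gives $\kappa_-=0.0550$, while (15) with $q_0=11/6$ gives $0.05040$.

The repulsions in Fig. 5 of [2] have $a=0.995$ and $\gamma\simeq0.05$, below $\gamma_c/4\simeq0.062$. They are covered by Theorem 1(ii). For the lowest pair, (16) predicts a gap of about $1.4\times10^{-3}$.

## V. Discussion

The repulsion between A and NE modes comes from a self-adjoint operator hidden in Leaver's recurrence. Below $\gamma_c/4$ the imaginary modes keep their order, so the two families must exchange identity wherever they approach each other. The relative gap scales as $(\alpha\sqrt{M^2-a^2})^{l+1}$, and a numerical scan at higher $l$ could easily mistake it for a crossing.

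The exact crossings arise from polynomial solutions. This mechanism is known for the degenerate levels of the Rabi model and of non-commutative harmonic oscillators, which are also governed by Heun equations [19,20]. Polynomial modes of Kerr were studied in [21]. In the language of [22], the points of Theorem 3 are pole-skipping points of both horizons at once.

For $\gamma_c/4<\gamma<\gamma_c$, we have shown that modes with different labels $j$ cannot meet. We have not excluded the merger of two zeros of the same $h_j$ in this range. Our proofs concern axisymmetric scalar perturbations, and they do not address the photon sphere modes or strong cosmic censorship. Whether electromagnetic and gravitational perturbations have a similar self-adjoint structure remains open.
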